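\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{{\sf K}}
\newcommand{\KL}{D_{\mathrm{KL}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On the Finiteness of the Optimal Reproduction Alphabet for Vector Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate-distortion function of a bounded scalar source under squared error is attained by a finite reproduction alphabet at every positive distortion. For vector sources, the classical argument only confines the alphabet to an analytic set, and symmetric sources show that it can be infinite. In this paper, the scalar result is shown to hold for almost every bounded source with a density, in every dimension. First, the slope of the rate-distortion curve is fixed, and a Gaussian random field is added to the logarithm of the source density. For every sufficiently smooth distortion measure, the size of the optimal alphabet is shown to have tails of Poisson type. Under squared error in $\R^d$, a perturbation of size $\epsilon$ leaves $O((\log(1/\epsilon)/\log\log(1/\epsilon))^d)$ letters on average. The exact order is obtained for the uniform source on a sphere.

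Next, all distortion levels are treated together. It is proved that, with probability one, the optimal test channel under squared error is unique and has a finite output alphabet at every point of the rate-distortion curve with positive rate and distortion. The perturbation may be infinitely differentiable and arbitrarily small. As a consequence, the exceptional log-densities are shown to form a shy and meager set in each of the spaces $C^r$, $0\le r\le\infty$.
\end{abstract}

\section{Introduction}

The optimal reproduction of a continuous source in Shannon's rate-distortion problem is often discrete. Fix \cite{Fix} proved that, under squared error, a scalar source with bounded support has an optimal reproduction with finitely many mass points at every positive distortion. Rose \cite{Rose} related discreteness to the failure of the Shannon lower bound, and based on it an annealing method that follows the mass points along the rate-distortion curve. Watanabe \cite{Watanabe} obtained discreteness for the Itakura--Saito distortion, and Zou \emph{et al.} \cite{Zou} recently extended the theorem of Fix to analytic Bregman losses on the line. The basic mechanism is that the mass points are maximizers of an analytic Kuhn--Tucker function, and a nonconstant analytic function of one variable has finitely many maximizers on a bounded interval.

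The same optimization problem is the basis of the theory of rational inattention, where the reproduction is the action of an economic agent. Jung \emph{et al.} \cite{Jung} studied the discreteness of optimal actions in this setting, including multivariate problems such as portfolio choice. In two or more dimensions, however, analyticity only places the support in a proper analytic set, which may contain curves and surfaces. Such supports do occur: the optimal reproduction of a source uniform on a ball is rotationally invariant. The question for vector sources is therefore whether infinite alphabets are exceptional, or whether they persist when the source is changed. We know of no published result that decides this for continuous sources.

Much more is known when the source has finitely many letters, say $n$. The problem is then that of the nonparametric maximum likelihood estimator of a Gaussian mixture, and $n$ mass points suffice by the work of Lindsay \cite{Lindsay}. Polyanskiy and Wu \cite{PW} reduced this to $O(\log n)$ for scalar sub-Gaussian samples. In $\R^d$, Wang \cite{Wang} proved uniqueness for almost every sample. Jiang \cite{Jiang} showed that independent random weights on the sample points reduce the support to $O((\log n/\log\log n)^d+\log n)$ points. Han, Shen, and Wu \cite{HSW} obtained $O((\log n/\log\log n)^d)$ points without reweighting, for samples from a Gaussian mixture with means in a cube. These bounds grow with $n$, and hence give no information on a source with a density.

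This paper shows that infinite alphabets are exceptional. Our results are the following.

\begin{itemize}
\item We extend the theorem of Fix to almost every bounded source in every dimension. Let $P$ be a compactly supported distribution on $\R^d$ with a density, and multiply the density by $e^{\xi}$, where $\xi$ is a Gaussian field that may be smooth and arbitrarily small. With probability one, the optimal reproduction under squared error is unique and finite \emph{at all distortion levels simultaneously} (Theorem \ref{thm:main}). The property is both prevalent and residual among log-densities (Corollary \ref{cor:shy}).

\item At a fixed slope, we bound the generating function of the alphabet size (Theorem \ref{thm:pgf}). The bound gives almost sure finiteness for singular sources and for distortion measures that are smooth but not analytic (Corollary \ref{cor:smooth}).

\item Under squared error, we show that the expected alphabet size is polylogarithmic in the inverse size of the perturbation (Theorem \ref{thm:upper}). The bound is attained up to a constant by the uniform source on a sphere (Theorem \ref{thm:lower}).
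\end{itemize}

The closest earlier work is that of Jiang \cite{Jiang}. The device of an injective change of the source weights, whose Jacobian is exponential in the number of mass points, appears there. It is related to the identification of the divergence of a projection with the dimension of a face \cite{MW}. In Theorem \ref{thm:pgf} we use this device with a different map and with correlated Gaussian log-weights. The resulting bound is a Wills functional \cite{Vitale}, \cite{Mourtada}, and does not depend on the number of source letters. The passage from one slope to all slopes needs a separate argument, in which the Kuhn--Tucker equations along a curve are shown to outnumber the free parameters. Small-ball estimates for a Kuhn--Tucker function are also used, for a different purpose, in \cite{HSW}.

Section \ref{sec:model} describes the source model, and Section \ref{sec:pert} the random perturbations. Section \ref{sec:fixed} treats a fixed slope, and Section \ref{sec:all} treats the entire rate-distortion curve. We conclude in Section \ref{sec:conc}. Two proofs are given in the Appendix.

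\section{Source Model}\label{sec:model}

The source $X$ has a distribution $P$ on $\R^d$ with compact support $\X$. After scaling, we may assume that $\X\subset\Omega=[-1,1]^d$. The reproduction $Y$ takes values in a compact metric space $\Y$, and $\rho:\Omega\times\Y\to[0,\infty)$ is a continuous distortion measure. The rate-distortion function is\footnote{Logarithms are natural. The symbols $c$ and $C$ denote positive constants whose values may change from line to line.}
\begin{gather}
R(D)=\min\{I(X;Y): E\{\rho(X,Y)\}\le D\},
\end{gather}
where the minimum is over test channels $W$, and is attained whenever the constraint is feasible \cite{Csiszar}. The points of slope $-s$ on this curve are found by minimizing $I(X;Y)+sE\{\rho(X,Y)\}$. For brevity we call $s>0$ the slope.

For a distribution $Q$ on $\Y$, define
\begin{gather}
Z_{s,Q}(x)=\int e^{-s\rho(x,y)}\,dQ(y),\qquad J_s(Q)=-\int\log Z_{s,Q}\,dP,
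\end{gather}
and let $W_Q(dy|x)=e^{-s\rho(x,y)}Q(dy)/Z_{s,Q}(x)$. Every test channel $W$ satisfies the standard identity
\begin{gather}
I(X;Y)+sE\{\rho(X,Y)\}+\KL(P_Y\|Q)=J_s(Q)+E\{\KL(W(\cdot|X)\|W_Q(\cdot|X))\}.
\end{gather}
Hence the optimal test channels at slope $s$ are exactly the channels $W_Q$ with $Q$ minimizing $J_s$, and $Q$ is then the output distribution. We call such a $Q$ optimal. An optimal $Q$ exists by weak compactness. Since $J_s$ is convex, $Q$ is optimal if and only if the Kuhn--Tucker condition
\begin{gather}\label{eq:kt}
\Phi_{s,Q}(y)=\int\frac{e^{-s\rho(x,y)}}{Z_{s,Q}(x)}\,dP(x)\le1\qquad\forall y\in\Y
\end{gather}
holds. Equality then holds on the support of $Q$, because $\int\Phi_{s,Q}\,dQ=1$.

The second derivative of $-\log z$ is at least $1$ on $(0,1]$. Together with (\ref{eq:kt}), this gives, for optimal $Q$ and arbitrary $Q'$,
\begin{gather}\label{eq:stab}
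J_s(Q')-J_s(Q)\ge\frac12\int(Z_{s,Q'}-Z_{s,Q})^2\,dP.
\end{gather}
In particular, all optimal distributions have the same $Z_{s,Q}$ on $\X$. We denote by $\K(P,s)\in\{1,2,\ldots,\infty\}$ the smallest support size of an optimal distribution.

\begin{lemma}\label{lem:lsc}
Let $P_n\to P$ weakly on $\Omega$, and let $\Y_1\subset\Y_2\subset\cdots$ be compact sets whose union is dense in $\Y$. Let $\K_n$ be the smallest optimal support size for the source $P_n$ and the alphabet $\Y_n$ at slope $s$. Then $\K(P,s)\le\liminf_n\K_n$.
\end{lemma}

\emph{Proof}: The functions $\log Z_{s,Q}$ are uniformly bounded and equicontinuous. Hence the objective for $P_n$ converges to $J_s$ uniformly in $Q$. Moreover, $J_s$ is weakly continuous, and every $Q$ is a weak limit of distributions on $\Y_n$. Therefore every weak limit point of optimizers is optimal. The result follows because the distributions with at most $k$ mass points form a weakly compact set. \hfill$\square$

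Our main case is the squared error $\rho(x,y)=\|x-y\|^2$ with $y\in\R^d$. Projecting a point $y\notin\Omega$ onto $\Omega$ strictly decreases its distance to every $x\in\Omega$, and processing $Y$ does not increase $I(X;Y)$. Thus we may take $\Y=\Omega$. For the same reason, (\ref{eq:kt}) holds on all of $\R^d$, and is strict outside $\Omega$. The \emph{contact set}
\begin{gather}
\mathcal{C}(P,s)=\{y\in\R^d:\Phi_{s,Q}(y)=1\},\qquad Q\text{ optimal},
\end{gather}
is therefore a compact subset of $\Omega$ that contains the support of $Q$. At a contact point we have $\Phi_{s,Q}=1$ and $\nabla\Phi_{s,Q}=0$. These $d+1$ equations can be written as
\begin{gather}\label{eq:contact}
\int(1,x)\,\frac{e^{-s\|x-y\|^2}}{Z_{s,Q}(x)}\,dP(x)=(1,y)\qquad\forall y\in\mathcal{C}(P,s).
\end{gather}
We call $P$ \emph{nonsingular} if its absolutely continuous part is nonzero, and we write $D_{\max}=E\{\|X-E\{X\}\|^2\}$.

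\begin{proposition}\label{prop:unique}
Let $P$ be nonsingular and let the distortion be squared error. The optimal $Q$ is unique for every $s>0$. For every $D\in(0,D_{\max})$, the test channel attaining $R(D)$ is unique up to $P$-null sets, and its output distribution is optimal for some $s>0$.
\end{proposition}

\emph{Proof}: By (\ref{eq:stab}), the real-analytic function $Z_{s,Q}$ is determined on a set of positive Lebesgue measure, and hence everywhere. Convolution with a Gaussian kernel is injective, so $Q$ is determined. The function $R$ is convex, is finite and positive on $(0,D_{\max})$, and vanishes at $D_{\max}$. Hence it has a subgradient $-s<0$ at $D$. Every test channel attaining $R(D)$ is optimal at this slope. \hfill$\square$

Suppose that $d\ge2$ and that $P$ is nonsingular and rotationally invariant. By Proposition \ref{prop:unique}, the optimal reproduction is rotationally invariant. It is not concentrated at the origin when $R(D)>0$, so its support contains a sphere for every $D\in(0,D_{\max})$. Thus any finiteness theorem for vector sources must allow exceptions.

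\section{Random Perturbations of the Source}\label{sec:pert}

For $f\in C(\Omega)$, let $P_f$ be the distribution with $dP_f=e^f\,dP/\int e^f\,dP$. By Lemma \ref{lem:lsc}, $\K(P_f,s)$ is lower semicontinuous, and hence measurable, in $f$.

Let $e_1,e_2,\ldots$ enumerate the functions $1$, $\cos(\omega\cdot x)$, and $\sin(\omega\cdot x)$, where $\omega$ runs over the nonzero vectors of $\mathbb{Z}^d$ up to sign. Let $\omega_j$ be the frequency of $e_j$. We use the random field
\begin{gather}\label{eq:xi}
\xi(x)=\sum_j g_j\sigma_je_j(x),
\end{gather}
where the $g_j$ are independent standard Gaussian variables, and the constants $\sigma_j$ satisfy
\begin{gather}\label{eq:sigma}
\sum_j\sigma_j<\infty\qquad\text{and}\qquad\sigma_j\ge c\,e^{-\|\omega_j\|^\beta}\quad\text{for some }c>0,\ \beta\in(0,1).
\end{gather}
The series converges uniformly with probability one. If $\xi$ satisfies (\ref{eq:sigma}), so does $\epsilon\xi$ for every $\epsilon>0$. The choice $\sigma_j=\exp(-\|\omega_j\|^{1/2})$ gives a field with infinitely differentiable paths.

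We will use the Cameron--Martin formula \cite{Bogachev}: if $\sum_ja_j^2<\infty$, the law of $g+a$ has the density
\begin{gather}\label{eq:cm}
\exp\Big(\sum_ja_jg_j-\frac12\sum_ja_j^2\Big)
\end{gather}
with respect to the law of $g=(g_j)$. For a nonnegative sequence $b$ with $\|b\|_1=\sum_jb_j<\infty$, define the box
\begin{gather}
B(b)=\Big\{\sum_ja_j\sigma_je_j:\ |a_j|\le b_j\ \ \forall j\Big\}\subset C(\Omega).
\end{gather}
The lower bound in (\ref{eq:sigma}) ensures that bounded families of analytic functions fit in a box. Let $U_r=\{z\in\mathbb{C}^d:\mathrm{dist}(z,\Omega)<r\}$.

\begin{lemma}\label{lem:box}
For every $r\in(0,1)$ there is a summable $b$ with the following property. If $h$ is holomorphic on $U_r$, real at real points, and $|h|\le1$, then the restriction of $h$ to $\Omega$ belongs to $B(b)$.
\end{lemma}

\emph{Proof}: Fix $\beta'\in(\beta,1)$. Take a cutoff function $\chi$ that equals $1$ on $\Omega$, is supported within distance $r/2$ of $\Omega$, and satisfies $|\partial^\gamma\chi|\le C^{|\gamma|+1}(\gamma!)^{1/\beta'}$ for all $\gamma$ \cite[Sec.~1.4]{Hormander}. By the Cauchy estimates and the Leibniz rule, $\chi h$ satisfies bounds of the same form, uniformly in $h$. Its support lies in $(-\pi,\pi)^d$. Repeated integration by parts bounds its Fourier coefficient at $\omega$ by $C\exp(-c\|\omega\|^{\beta'})$. We take $b_j=C\exp(-c\|\omega_j\|^{\beta'})/\sigma_j$, which is summable by (\ref{eq:sigma}). \hfill$\square$

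\section{Size of the Reproduction Alphabet at a Fixed Slope}\label{sec:fixed}

\subsection{General Distortion Measures}

The next result bounds the alphabet size by the size of the family of functions $\log Z_{s,Q}$. It places no condition on $P$ beyond compact support.

\begin{theorem}\label{thm:pgf}
Fix $s>0$. Suppose that there are functions $\ell_1,\ldots,\ell_M$ on $\X$ and a summable $b$ such that, for every $Q$, the function $\log Z_{s,Q}$ agrees on $\X$ with an element of some $\ell_i+B(b)$. Then, for all $\epsilon,t>0$,
\begin{gather}\label{eq:pgf}
E\left\{(1+t)^{\K(P_{\epsilon\xi},s)-1}\right\}\le M\exp\left(t\|b\|_1/\epsilon\right).
\end{gather}
\end{theorem}

\emph{Proof}: Replacing $\sigma_j$ by $\epsilon\sigma_j$ and $b_j$ by $b_j/\epsilon$, we may assume that $\epsilon=1$. We may also assume that $\X$ and $\Y$ are finite. Indeed, choose finitely supported $P_n\to P$ on $\X$, and increasing finite sets $\Y_n$ with dense union. The hypothesis is inherited by these problems, and $(P_n)_\xi\to P_\xi$ weakly for every continuous path $\xi$. The general case then follows from Lemma \ref{lem:lsc} and Fatou's lemma.

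Let $\X=\{x_1,\ldots,x_n\}$, with probabilities $p_i>0$. For $v\in\R^n$, consider the source with weights proportional to $w_i=p_ie^{v_i}$. Let $\K(v)$ be its smallest optimal support size, and let $L(v)=(\log Z_{s,Q}(x_i))_{i\le n}$ for an optimal $Q$. The vector $L(v)$ is unique by (\ref{eq:stab}), and is therefore continuous in $v$. Define
\begin{gather}
T(v)=v+tL(v).
\end{gather}

We first show that $T$ is injective. Adding the optimality inequalities for $v$ and $v'$ gives
\begin{gather}\label{eq:mono}
\sum_ip_i(e^{v_i}-e^{v_i'})(L_i(v)-L_i(v'))\ge0.
\end{gather}
If $T(v)=T(v')$, then $L(v)-L(v')=-(v-v')/t$, and (\ref{eq:mono}) forces $v=v'$.

Next, we compute the Jacobian of $T$. Let $\kappa_y=(e^{-s\rho(x_i,y)})_{i\le n}$. If $S$ is an optimal support of smallest size, the vectors $\kappa_y$, $y\in S$, are affinely independent, since otherwise a mass point could be removed without changing $Z_{s,Q}$. For each $S\subset\Y$ with this independence property, let $A_S$ be the Borel set of all $v$ such that $\K(v)=|S|$ and $(e^{L_i(v)})_{i\le n}$ lies in the relative interior of the simplex with vertices $\kappa_y$, $y\in S$. These finitely many sets cover $\R^n$, and we shrink them so that they are disjoint.

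Parametrize the affine hull of the simplex as $z=z_0+V\vartheta$, where $V$ has $|S|-1$ independent columns. For $v\in A_S$, the optimal vector $z$ is a stationary point of $\sum_iw_i\log z_i$ on this hull:
\begin{gather}\label{eq:stat}
V^{\sf T}(w_i/z_i)_{i\le n}=0.
\end{gather}
By strict concavity and the implicit function theorem, a positive solution of (\ref{eq:stat}) is unique, and is a smooth function of $v$ on an open set containing $A_S$. Hence $L$ agrees on $A_S$ with a smooth map $L_S$. Put $H=\mathrm{diag}(w_i)$ and $\tilde V=\mathrm{diag}(1/z_i)V$. Differentiating (\ref{eq:stat}) gives $\tilde V^{\sf T}H\,dv=\tilde V^{\sf T}H\tilde V\,d\vartheta$, while $dL_S=\tilde V\,d\vartheta$. Thus the derivative of $L_S$ is
\begin{gather}
\tilde V(\tilde V^{\sf T}H\tilde V)^{-1}\tilde V^{\sf T}H,
\end{gather}
which is a projection of rank $|S|-1$, understood as zero if $|S|=1$. The Jacobian determinant of $v+tL_S(v)$ on $A_S$ is therefore $(1+t)^{\K(v)-1}$.

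Trigonometric polynomials interpolate arbitrary values at the points $x_i$, so the Gaussian vector $\mathbf{v}=(\xi(x_i))_{i\le n}$ has a positive density $\varphi$. Define $\bar\varphi(u)=\sup_Q\varphi(u-t\log Z_{s,Q})$, where functions are identified with their vectors of values on $\X$. Then
\begin{align}
E\{(1+t)^{\K(\mathbf{v})-1}\}
&\le\sum_S\int_{A_S}(1+t)^{|S|-1}\,\bar\varphi(T(v))\,dv\label{eq:c1}\\
&\le\int\bar\varphi(u)\,du\label{eq:c2}\\
&\le M\,E\Big\{\sup_{h\in B(b)}\frac{\varphi(\mathbf{v}-th)}{\varphi(\mathbf{v})}\Big\}\label{eq:c3}\\
&\le M\prod_jE\Big\{\sup_{|a|\le tb_j}e^{ag_j-a^2/2}\Big\}\label{eq:c4}\\
&=M\prod_j\Big(1+\frac{2tb_j}{\sqrt{2\pi}}\Big).\label{eq:c5}
\end{align}
Here (\ref{eq:c1}) uses $\varphi(v)\le\bar\varphi(T(v))$. Inequality (\ref{eq:c2}) is the change-of-variables formula on each $A_S$, together with the injectivity of $T$. In (\ref{eq:c3}), the supremum over the union of the $M$ translates is bounded by a sum, and each $t\ell_i$ is removed by translating $u$. For (\ref{eq:c4}), restrict the supremum to a countable dense set of functions $h$. If $h$ has coefficients $a_j$, the ratio in (\ref{eq:c3}) is the conditional expectation, given $\mathbf{v}$, of the density (\ref{eq:cm}) for the shift $ta$. This density is at most the product of the suprema in (\ref{eq:c4}). Finally, each factor in (\ref{eq:c4}) is the integral of the upper envelope of the unit-variance Gaussian densities with means in $[-tb_j,tb_j]$, which gives (\ref{eq:c5}). The last expression is at most $Me^{t\|b\|_1}$. \hfill$\square$

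The case $M=1$ already gives finiteness without any analyticity.

\begin{corollary}\label{cor:smooth}
Let $\sigma_j=(1+\|\omega_j\|)^{-a}$ with $a>d$, and let $r>a+d$ be an integer. Suppose that the functions $\rho(\cdot,y)$, $y\in\Y$, form a bounded family in $C^r$ on a fixed neighborhood of $\Omega$. Then, for every $s>0$, there is a finite $\lambda$ such that every $P$ on $\Omega$ satisfies
\begin{gather}
E\{\K(P_\xi,s)\}\le1+\lambda\qquad\text{and}\qquad\Pr\{\K(P_\xi,s)>k\}\le(e\lambda/k)^k\quad\text{for all integers }k>\lambda.
\end{gather}
\end{corollary}

\emph{Proof}: After multiplication by a smooth cutoff function, the functions $\log Z_{s,Q}$ have Fourier coefficients bounded by $C(1+\|\omega_j\|)^{-r}$. Hence they lie in $B(b)$ with the summable sequence $b_j=C(1+\|\omega_j\|)^{a-r}$. Apply (\ref{eq:pgf}) with $\lambda=\|b\|_1$. The first bound follows by letting $t\to0$, and the second by Markov's inequality with $1+t=k/\lambda$. \hfill$\square$

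\subsection{Squared-Error Distortion}

From now on the distortion is squared error. Let $s$ range over a compact interval $I\subset(0,\infty)$, and write
\begin{gather}
Z_{s,Q}(x)=e^{-s\|x\|^2}F_{s,Q}(x),\qquad F_{s,Q}(z)=\int e^{2sz\cdot y-s\|y\|^2}\,dQ(y).
\end{gather}
Choose $r\in(0,1)$ with $2sr\sqrt d\le\pi/3$ for all $s\in I$. For $z\in U_r$, the argument of the integrand is at most $\pi/3$ in absolute value. Hence
\begin{gather}\label{eq:F}
c\le|F_{s,Q}(z)|\le C\qquad\text{for all }z\in U_r,\ s\in I,\text{ and }Q\text{ on }\Omega.
\end{gather}
Let $\Delta_N\le(N+1)^d$ be the dimension of the space of restrictions to $\X$ of real polynomials of degree at most $N$. Put
\begin{gather}
\Lambda(\epsilon)=\frac{\log(1/\epsilon)}{\log\log(1/\epsilon)}.
\end{gather}

\begin{theorem}\label{thm:upper}
The following bounds hold uniformly over $s\in I$ and over all $P$ on $\Omega$. For all sufficiently small $\epsilon$,
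\begin{gather}\label{eq:mean}
E\{\K(P_{\epsilon\xi},s)\}\le1+3\Delta_{\lceil3\Lambda(\epsilon)\rceil}\le C\Lambda(\epsilon)^d.
\end{gather}
For all sufficiently large integers $k$,
\begin{gather}\label{eq:tail}
\Pr\{\K(P_\xi,s)>k\}\le\exp(-ck^{1+1/d}).
\end{gather}
\end{theorem}

\emph{Proof}: Let $T_Q$ be the Taylor polynomial of $F_{s,Q}$ of degree $N$ at the origin. The exponential series gives $|F_{s,Q}-T_Q|\le(C_0/N)^N$ on $U_r$. Let $\eta$ be small, and let $N$ satisfy $(C_0/N)^N\le\eta$.

We give a norm to the space of restrictions to $\X$ of real polynomials of degree at most $N$. The norm of an element is the least value of $\sup_{U_r}|q|$ over all such polynomials $q$ with that restriction. The restrictions of the $T_Q$ lie in a ball of radius $C$. A volume comparison shows that a maximal $\eta$-separated subfamily $T_{Q_1},\ldots,T_{Q_M}$ has $M\le(C/\eta)^{\Delta_N}$.

Thus, for every $Q$, there are an index $i$ and an entire function $G$, real on $\R^d$, such that $F_{s,Q}=F_{s,Q_i}+G$ on $\X$ and $|G|\le3\eta$ on $U_r$. On $\X$ we have
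\begin{gather}
\log Z_{s,Q}-\log Z_{s,Q_i}=\log(1+G/F_{s,Q_i}).
\end{gather}
By (\ref{eq:F}), the right side is holomorphic and bounded by $C\eta$ on $U_r$. By Lemma \ref{lem:box}, it belongs to $B(\eta b)$ for a summable $b$ that does not depend on $\eta$, $N$, $s$, or $P$. Theorem \ref{thm:pgf} with $t=\epsilon/\eta$ now gives
\begin{gather}\label{eq:master}
E\left\{(1+\epsilon/\eta)^{\K(P_{\epsilon\xi},s)-1}\right\}\le C(C/\eta)^{\Delta_N}.
\end{gather}

To obtain (\ref{eq:mean}), take $\eta=\epsilon^2$ and $N=\lceil3\Lambda(\epsilon)\rceil$, and apply Jensen's inequality to (\ref{eq:master}). To obtain (\ref{eq:tail}), take $\epsilon=1$, $N=\lfloor(k/4)^{1/d}\rfloor-1$, and $\eta=e^{-N}$. Then $\Delta_N\le k/4$, and Markov's inequality bounds the probability by $Ce^{-Nk}(Ce^N)^{k/4}\le Ce^{-Nk/2}$ for large $k$. \hfill$\square$

The first inequality in (\ref{eq:mean}) adapts to the support of the source. For a sphere, $\Delta_N$ is of order $N^{d-1}$, and the next result shows that the inequality is then tight up to a constant.

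\begin{theorem}\label{thm:lower}
Let $d\ge2$, let $P$ be uniform on the unit sphere of $\R^d$, and fix $s>d/2$. For all sufficiently small $\epsilon$,
\begin{gather}
c\Lambda(\epsilon)^{d-1}\le E\{\K(P_{\epsilon\xi},s)\}\le C\Lambda(\epsilon)^{d-1}.
\end{gather}
\end{theorem}

\emph{Proof}: See Appendix \ref{app:lower}.

\section{Finiteness at All Distortion Levels}\label{sec:all}

By Fubini's theorem, the results above give a finite alphabet at almost every slope. They do not exclude exceptional slopes that depend on the source. In particular, they do not settle the question at a prescribed distortion, since the corresponding slope is random. We now prove that there are no exceptional slopes.

\begin{theorem}\label{thm:main}
Let $d\ge1$, let $P$ be a nonsingular distribution on $\Omega$, and let $\xi$ satisfy (\ref{eq:xi}) and (\ref{eq:sigma}). With probability one, the contact set $\mathcal{C}(P_\xi,s)$ is finite for every $s>0$. Consequently, with probability one, the squared-error rate-distortion function of $P_\xi$ is attained at every $D\in(0,D_{\max})$ by a unique test channel, and this channel has a finite output alphabet.
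\end{theorem}

The proof compares two counts. An infinite contact set contains any number $n$ of well-separated points. These points have $dn$ coordinates and satisfy $(d+1)n$ equations (\ref{eq:contact}). By (\ref{eq:tail}), the remaining unknown $Q$ can be approximated with far fewer than $n$ parameters. We need the following quantitative independence of the equations. For $y_1,\ldots,y_n\in\Omega$, define the vector of $(d+1)n$ functions
\begin{gather}\label{eq:Psi}
\Psi(x)=\left((1,x)\,\frac{e^{-s\|x-y_l\|^2}}{Z_{s,Q}(x)}\right)_{l=1,\ldots,n}.
\end{gather}

\begin{lemma}\label{lem:gram}
Let $P$ be nonsingular and let $m\ge1$. There is a constant $C$, depending only on $P$ and $m$, such that the following holds for all sufficiently large $n$. Let $s\in[1/m,m]$, let $Q$ be any distribution on $\Omega$, and suppose that, for some $i$, the $i$th coordinates of $y_1,\ldots,y_n$ are pairwise at least $1/(2mn)$ apart. Then
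\begin{gather}
\int(\tau\cdot\Psi)^2\,dP\ge n^{-Cn}\|\tau\|^2\qquad\forall\tau\in\R^{(d+1)n}.
\end{gather}
\end{lemma}

\emph{Proof}: See Appendix \ref{app:gram}.

\medskip
\emph{Proof of Theorem \ref{thm:main}}: The second assertion follows from the first and Proposition \ref{prop:unique}. We prove the first in five steps.

\emph{1) An infinite contact set projects onto an interval.} For an integer $m\ge1$, let $\mathcal{E}_m$ be the set of $f\in C(\Omega)$ such that, for some $s\in[1/m,m]$, the projection of $\mathcal{C}(P_f,s)$ on some coordinate axis contains a closed interval of length $1/m$.

The set $\mathcal{E}_m$ is closed. Indeed, suppose that a sequence in $\mathcal{E}_m$ converges uniformly. Along a subsequence, the coordinate axis is fixed, and the slopes, intervals, and optimal distributions converge. The Kuhn--Tucker functions then converge uniformly on $\Omega$. The limiting distribution satisfies (\ref{eq:kt}), and limits of contact points are contact points.

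A contact set is the compact zero set of the real-analytic function $\Phi_{s,Q}-1$. The connected components of such a set form a locally finite family \cite[Sec.~2]{BM}, so there are finitely many of them. If the set is infinite, some component contains two points, and one of its coordinate projections is an interval of positive length. It therefore suffices to prove that $\Pr\{\xi\in\mathcal{E}_m\}=0$ for each $m$.

Fix $m$. Each component of (\ref{eq:Psi}) equals $e^{2sx\cdot y-s\|y\|^2}/F_{s,Q}(x)$, possibly multiplied by a coordinate of $x$. By (\ref{eq:F}) and Lemma \ref{lem:box}, there is a summable $b$ such that all these functions belong to $B(b)$, for all $s\in[1/m,m]$, all $y\in\Omega$, and all $Q$. For $\Gamma>0$, let
\begin{gather}
\mathcal{G}=\Big\{g:\ \sum_j(b_j+\sigma_j)|g_j|\le\Gamma\Big\}.
\end{gather}
On $\mathcal{G}$ we have $\|\xi\|_\infty\le\Gamma$, and $\Pr\{\mathcal{G}\}\to1$ as $\Gamma\to\infty$. We fix $\Gamma$ and show that $\mathcal{G}\cap\{\xi\in\mathcal{E}_m\}$ has probability zero. For a large integer $k$, put
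\begin{gather}\label{eq:par}
\theta=\exp\left(-k^{1+1/(2d)}\right)\qquad\text{and}\qquad n=2(d+1)k+6.
\end{gather}
The constants below may depend on $P$, $m$, $\Gamma$, and $(\sigma_j)$, but not on $k$.

\emph{2) Every slope has an approximate optimizer with $k$ mass points.} Let $\mathcal{S}$ be a $\theta^2$-net of $[1/m,m]$ with at most $C\theta^{-2}$ points. Let $\mathcal{F}_k$ be the event that $\K(P_\xi,s')\le k$ for all $s'\in\mathcal{S}$. By (\ref{eq:tail}) and (\ref{eq:par}),
\begin{gather}\label{eq:Fk}
\Pr\{\mathcal{F}_k^c\}\le C\theta^{-2}\exp(-ck^{1+1/d})\to0\qquad\text{as }k\to\infty.
\end{gather}

Suppose that $\mathcal{F}_k\cap\mathcal{G}\cap\{\xi\in\mathcal{E}_m\}$ occurs. Let $s$ be a slope as in the definition of $\mathcal{E}_m$, and let $Q$ be optimal for $P_\xi$ at $s$. Choose $s'\in\mathcal{S}$ with $|s-s'|\le\theta^2$, and let $Q'$ be optimal at $s'$ with at most $k$ mass points. Since $\|x-y\|^2\le4d$ on $\Omega\times\Omega$, the objectives $J_s$ and $J_{s'}$ for $P_\xi$ differ by at most $4d\theta^2$. Hence $J_s(Q')-J_s(Q)\le8d\theta^2$, and (\ref{eq:stab}) gives
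\begin{gather}\label{eq:close}
\|Z_{s,Q'}-Z_{s,Q}\|_{L^2(P_\xi)}\le C\theta.
\end{gather}

\emph{3) Reduction to a finite list of systems.} Choose $y_1,\ldots,y_n\in\mathcal{C}(P_\xi,s)$ that are pairwise at least $1/(mn)$ apart in one fixed coordinate. Let $A=\int e^\xi\,dP\in[e^{-\Gamma},e^\Gamma]$. We round $A$, the points $y_l$, and the mass points of $Q'$ to fixed $\theta$-nets of $[e^{-\Gamma},e^\Gamma]$ and $\Omega$. We also round the probabilities of $Q'$ to multiples of $1/\lceil k/\theta\rceil$, changing each by at most $\theta/k$ and keeping their sum equal to one. Denote the results by $\hat A$, $\hat y_l$, and $\hat Q$. For large $k$, the points $\hat y_l$ satisfy the separation condition of Lemma \ref{lem:gram}.

Let $\Psi$ be given by (\ref{eq:Psi}) with the parameters $s'$, $\hat Q$, $\hat y_1,\ldots,\hat y_n$, and let $u=(\hat A(1,\hat y_l))_{l\le n}$. The kernel is Lipschitz in $s$ and $y$ and is bounded away from zero. Hence (\ref{eq:close}) gives $\|Z_{s',\hat Q}-Z_{s,Q}\|_{L^2(P_\xi)}\le C\theta$, and the contact equations (\ref{eq:contact}) for $P_\xi$ imply
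\begin{gather}\label{eq:approx}
\Big\|\int\Psi e^\xi\,dP-u\Big\|\le C_1\sqrt n\,\theta.
\end{gather}
The pair $(\Psi,u)$ belongs to a deterministic list, in which we keep only those pairs that satisfy the separation condition. Counting the choices of $s'$, $\hat A$, $\hat Q$, and the $\hat y_l$, in this order, the length of the list is at most
\begin{gather}\label{eq:count}
\frac{C}{\theta^2}\cdot\frac C\theta\cdot\Big(\frac C\theta\Big)^{dk}\Big(\frac{Ck}\theta\Big)^k\cdot\Big(\frac C\theta\Big)^{dn}\le n^{Cn}\,\theta^{-dn-n/2}.
\end{gather}
Here we have used $(d+1)k+3=n/2$.

\emph{4) The probability of one system.} Fix a pair $(\Psi,u)$ in the list, and let $\mathcal{A}$ be the set of $g\in\mathcal{G}$ for which (\ref{eq:approx}) holds. We bound its probability by finding many disjoint translates of comparable probability.

Put $n_1=(d+1)n$. Each component of $\Psi$ belongs to $B(b)$. Fixing one expansion for each, we obtain a linear map $\tau\mapsto a(\tau)$ such that
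\begin{gather}
\tau\cdot\Psi=\sum_ja_j(\tau)\sigma_je_j\quad\text{on }\Omega,\qquad\text{and}\qquad|a_j(\tau)|\le b_j\quad\text{if }\tau\in[0,1/n_1]^{n_1}.
\end{gather}
For $\tau$ in this cube, (\ref{eq:cm}) and the definition of $\mathcal{G}$ give
\begin{gather}\label{eq:shift}
\Pr\{\mathcal{A}+a(\tau)\}=E\left\{1_{\mathcal{A}}\,e^{-\sum_ja_j(\tau)g_j-\frac12\sum_ja_j(\tau)^2}\right\}\ge e^{-\Gamma-\frac12\sum_jb_j^2}\Pr\{\mathcal{A}\}.
\end{gather}

Suppose that $\mathcal{A}+a(\tau)$ and $\mathcal{A}+a(\tau')$ intersect. Then two elements of $\mathcal{A}$ have fields $\xi$ and $\xi'$ with $\xi'-\xi=(\tau-\tau')\cdot\Psi$ on $\Omega$, and
\begin{align}
n^{-Cn}\|\tau-\tau'\|^2&\le\int(\xi'-\xi)^2\,dP\label{eq:d1}\\
&\le e^\Gamma\int(\xi'-\xi)(e^{\xi'}-e^\xi)\,dP\label{eq:d2}\\
&=e^\Gamma(\tau-\tau')\cdot\int\Psi\,(e^{\xi'}-e^\xi)\,dP\nonumber\\
&\le2e^\Gamma C_1\sqrt n\,\theta\,\|\tau-\tau'\|.\label{eq:d3}
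\end{align}
Inequality (\ref{eq:d1}) is Lemma \ref{lem:gram}, (\ref{eq:d2}) holds because both fields are at least $-\Gamma$, and (\ref{eq:d3}) follows by applying (\ref{eq:approx}) to both fields. Thus $\|\tau-\tau'\|<\delta$, where $\delta=n^{Cn}\theta$ with a larger constant $C$.

The grid of spacing $\delta$ in $[0,1/n_1]^{n_1}$ has at least $(n_1\delta)^{-n_1}$ points, and the corresponding translates of $\mathcal{A}$ are disjoint. By (\ref{eq:shift}),
\begin{gather}\label{eq:small}
\Pr\{\mathcal{A}\}\le C(n_1\delta)^{n_1}\le n^{Cn^2}\,\theta^{(d+1)n}.
\end{gather}

\emph{5) The union bound.} Combining (\ref{eq:count}) and (\ref{eq:small}), we obtain
\begin{gather}
\Pr\big\{\mathcal{G}\cap\{\xi\in\mathcal{E}_m\}\big\}\le\Pr\{\mathcal{F}_k^c\}+\left(n^{Cn}\theta^{1/2}\right)^n.
\end{gather}
As $k\to\infty$, the first term tends to zero by (\ref{eq:Fk}). The second tends to zero because $n\log n=O(k\log k)$, whereas $\log(1/\theta)=k^{1+1/(2d)}$. The left side does not depend on $k$, and is therefore zero. \hfill$\square$

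\medskip
Since the base distribution in Theorem \ref{thm:main} is arbitrary, the result can be stated without reference to a particular random field. Following Hunt, Sauer, and Yorke \cite{HSY}, a Borel subset of a complete metric linear space is called \emph{shy} if some compactly supported probability measure assigns zero to all of its translates. The complement of a shy set is called \emph{prevalent}. In finite dimensions, the shy sets are the Lebesgue null sets, and in general they have empty interior.

\begin{corollary}\label{cor:shy}
Let $P$ be nonsingular and let $r\in\{0,1,\ldots,\infty\}$. The set of $f\in C^r(\Omega)$ such that $\mathcal{C}(P_f,s)$ is finite for every $s>0$ is a prevalent, dense $G_\delta$ subset of $C^r(\Omega)$.
\end{corollary}

\emph{Proof}: The complement of this set is the union of the closed sets $\mathcal{E}_m\cap C^r(\Omega)$. Take $\xi$ with infinitely differentiable paths. For any $f\in C^r(\Omega)$, Theorem \ref{thm:main} applied to $P_f$ shows that $f+\xi$ avoids all the $\mathcal{E}_m$ with probability one. The space $C^r(\Omega)$ is complete and separable, so the law of $\xi$ can be conditioned on a compact set of positive probability. Hence the union is shy. Each of the closed sets then has empty interior, and the Baire category theorem completes the proof. \hfill$\square$

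In the language of rational inattention, $P$ is the prior and $1/s$ is the price of information. Corollary \ref{cor:shy} states that, for almost every smooth positive prior density on a bounded region of $\R^d$, an agent with quadratic loss uses finitely many actions at every positive price.

\section{Conclusion}\label{sec:conc}

We have studied the size of the optimal reproduction alphabet for bounded sources in $\R^d$. At a fixed slope, we have bounded the generating function of this size under a Gaussian perturbation of the log-density. The bound gives almost sure finiteness for sufficiently smooth distortion measures, and a polylogarithmic expected size under squared error.

We have then shown that, for almost every nonsingular source, the entire squared-error rate-distortion curve is attained by finite alphabets. Thus the theorem of Fix holds in every dimension outside a shy and meager set of log-densities, and for $d\ge2$ exceptions are unavoidable. Our results do not decide whether a given source is exceptional, and they do not cover unbounded sources. We have also not determined whether the exponent $d$ in (\ref{eq:mean}) can be lowered for sources with a density.

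\appendices

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

The upper bound is (\ref{eq:mean}). For the lower bound, we show that $\|f\|_\infty\le\eta$ implies
\begin{gather}\label{eq:det}
\K(P_f,s)\ge c\Lambda(\eta)^{d-1}
\end{gather}
for all small $\eta$. This suffices, since $\|\epsilon\xi\|_\infty\le\sqrt\epsilon$ with probability tending to one. The argument is a spherical form of the moment-matrix rank bound of Ma, Wu, and Yang \cite{MWY}.

For $\|y\|=r$, let $a(r)=\int e^{-s\|x-y\|^2}dP(x)$. Let $\zeta_1,\zeta_2,\ldots$ be the positive zeros of the Bessel function of the first kind of order $d/2-1$. The product formula for this function \cite{Watson} gives
\begin{gather}
\log a(r)=-s-sr^2+\sum_i\log\left(1+4s^2r^2/\zeta_i^2\right),\qquad\sum_i\zeta_i^{-2}=\frac1{2d}.
\end{gather}
As a function of $r^2$, this has a negative second derivative, and its derivative at zero is $-s+2s^2/d>0$. Also, $a$ decreases for $r\ge1$. Hence $a$ has a unique maximizer $r_*\in(0,1]$, and
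\begin{gather}\label{eq:quad}
a(r_*)-a(r)\ge c(r-r_*)^2\qquad\text{for }0\le r\le\sqrt d.
\end{gather}
Let $J_s$ denote the objective for $P$. Jensen's inequality gives $J_s(Q)\ge-\log\int a(\|y\|)\,dQ(y)$. The uniform distribution $Q_*$ on the sphere of radius $r_*$ has $Z_{s,Q_*}=a(r_*)$ on $\X$, and is therefore optimal for $P$.

Let $Q$ be optimal for $P_f$ and have $k<\infty$ mass points. The objectives for $P$ and $P_f$ differ by at most $C\eta$, so $J_s(Q)-J_s(Q_*)\le C\eta$. The Jensen bound and (\ref{eq:quad}) give $\int(\|y\|-r_*)^2dQ\le C\eta$. Move each mass point of $Q$ to a nearest point of the sphere of radius $r_*$, and call the result $\tilde Q$. This changes $Z_{s,Q}$ by at most $C\sqrt\eta$. By (\ref{eq:stab}),
\begin{gather}\label{eq:sph}
\|Z_{s,\tilde Q}-Z_{s,Q_*}\|_{L^2(P)}\le C\sqrt\eta.
\end{gather}

Let $\nu$ be the image of $\tilde Q$ under $y\mapsto y/r_*$, and let $\kappa=2sr_*$. On $\X$, the difference in (\ref{eq:sph}) is a fixed multiple of $\int e^{\kappa x\cdot w}\,d(\nu-P)(w)$. By the Funk--Hecke formula \cite{AH}, the kernel $e^{\kappa x\cdot w}$ acts on spherical harmonics of degree $l$ as multiplication by
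\begin{gather}
\Gamma(d/2)\,(2/\kappa)^{d/2-1}I_{l+d/2-1}(\kappa)\ge\frac{\Gamma(d/2)\,(\kappa/2)^l}{\Gamma(l+d/2)},
\end{gather}
where $I_\alpha$ is the modified Bessel function and $\Gamma(\cdot)$ is the gamma function. For $l\le2N$ and $N\ge2$, this is at least $N^{-CN}$. Expanding in spherical harmonics and using (\ref{eq:sph}), we find that every polynomial $q$ of degree at most $2N$ satisfies
\begin{gather}\label{eq:mom}
\Big|\int q\,d(\nu-P)\Big|\le N^{CN}\sqrt\eta\,\|q\|_{L^2(P)}.
\end{gather}

If $k<\Delta_N$, there is a polynomial $q_0$ of degree at most $N$ that vanishes on the support of $\nu$ and has $\int q_0^2\,dP=1$. By rotational invariance, the squares of an orthonormal basis of these polynomials sum to $\Delta_N$ at every point of the sphere. Hence $q_0^2\le\Delta_N$ there. Taking $q=q_0^2$ in (\ref{eq:mom}) gives $1\le N^{CN}\sqrt{\eta\Delta_N}$. This is false for $N=\lfloor c\Lambda(\eta)\rfloor$ when $c$ and $\eta$ are small. For this $N$ we conclude that $k\ge\Delta_N\ge cN^{d-1}$, which proves (\ref{eq:det}). \hfill$\square$

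\section{Proof of Lemma \ref{lem:gram}}\label{app:gram}

The function $F_{s,Q}$ on $\Omega$ and the numbers $e^{-s\|y_l\|^2}$ lie between positive constants. It therefore suffices to prove $\|h\|_{L^2(P)}\ge n^{-Cn}$ for
\begin{gather}
h(x)=\sum_{l=1}^n(\alpha_l+\beta_l\cdot x)\,e^{x\cdot v_l},\qquad v_l=2sy_l,
\end{gather}
when the largest of the numbers $|\alpha_l|$ and $|\beta_{l,j}|$ equals one. The points $v_l$ are bounded, and their $i$th coordinates are at least $c/n$ apart.

We first find a Taylor coefficient of $h$ that is not too small. For every polynomial $q$,
\begin{gather}\label{eq:dual}
(q(\partial)h)(0)=\sum_l\big(\alpha_lq(v_l)+\beta_l\cdot\nabla q(v_l)\big).
\end{gather}
The polynomial
\begin{gather}
\pi_l(w)=\prod_{l'\ne l}\left(\frac{w_i-v_{l',i}}{v_{l,i}-v_{l',i}}\right)^2
\end{gather}
equals one at $v_l$, and vanishes together with its gradient at every other $v_{l'}$. For $q(w)=(w_j-v_{l,j})\pi_l(w)$, the right side of (\ref{eq:dual}) is $\beta_{l,j}$. For $q(w)=(1-\nabla\pi_l(v_l)\cdot(w-v_l))\pi_l(w)$, it is $\alpha_l$. These polynomials have degree less than $2n$, and the absolute values of their coefficients sum to at most $n^{Cn}$. Hence $|\partial^\gamma h(0)|\ge n^{-Cn}$ for some $|\gamma|<2n$. Dividing by $\gamma!\le(2n)!$, we obtain a Taylor coefficient of degree less than $2n$ whose absolute value is at least $n^{-C_2n}$.

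Next, we claim that every coefficient of a polynomial $p$ of degree at most $N$, where $N\ge1$, is bounded in absolute value by
\begin{gather}\label{eq:remez}
C_3^N\|p\|_{L^2(P)}.
\end{gather}
Since $P$ is nonsingular, it dominates a positive multiple of Lebesgue measure on some set $A\subset\Omega$ of volume $|A|>0$. By Chebyshev's inequality, $|p|\le C\|p\|_{L^2(P)}$ on a set $A'\subset A$ with $|A'|\ge|A|/2$. The Remez inequality of Brudnyi and Ganzburg \cite{BG} states that, for a convex body $\Omega\subset\R^d$, a measurable subset $A'$ of positive volume, and a polynomial $p$ of degree at most $N$,
\begin{gather}
\sup_\Omega|p|\le\left(4d\,|\Omega|/|A'|\right)^N\sup_{A'}|p|.
\end{gather}
Bernstein's growth inequality, applied in each variable, bounds $|p|$ on the complex unit polydisc by $(1+\sqrt2)^{dN}\sup_\Omega|p|$. The Cauchy estimates then prove the claim.

Finally, let $h_N$ be the Taylor polynomial of $h$ of degree $N=\lceil C_2+2\rceil n$. The exponential series gives $|h-h_N|\le(C_4/N)^N$ on $\Omega$, where the factor $n\le2^N$ has been absorbed in the constant. Applying (\ref{eq:remez}) to $h_N$, we get
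\begin{gather}
\|h\|_{L^2(P)}\ge C_3^{-N}n^{-C_2n}-(C_4/N)^N.
\end{gather}
The ratio of the second term to the first is at most $(C_3C_4)^Nn^{-2n}$, which tends to zero because $N$ is a fixed multiple of $n$. Hence $\|h\|_{L^2(P)}\ge n^{-Cn}$ for all large $n$. \hfill$\square$

\end{document}
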